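# Superfiltered $A_\infty$-deformations of the exterior algebra: a proof by induction on words

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Smith proved that superfiltered $A_\infty$-deformations of an exterior algebra, over any commutative ring, are classified by their disc potentials. We give a short self-contained proof, for all the equivalence relations $\sim_d$, $0\le d\le\infty$. One lexicographic induction constructs both the deformations and the morphisms between them. It also shows that these algebras have a universal property like that of Clifford algebras.

## 1. Introduction

### Definitions

Let $k$ be a commutative unital ring and $V$ a free $k$-module with basis $v_1,\dots,v_n$. Put $E=\Lambda V$ and $\mathfrak m=(x_1,\dots,x_n)\subset k[[x_1,\dots,x_n]]$.

For a $\mathbb Z$-graded module $B$ with a chosen element $1\in B^0$, put
$$F_jB=B^j\oplus B^{j-2}\oplus B^{j-4}\oplus\cdots,\qquad TB=\bigoplus_{r\ge1}B^{\otimes r}.$$
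A tensor $t=[a_1|\cdots|a_r]$ with homogeneous entries has *arity* $r$ and reduced degree $\|t\|=\sum(|a_i|-1)$. It is *degenerate* if some entry is $1$. A *segment* of $t$ is a nonempty run of consecutive entries, possibly all of $t$. Juxtaposition denotes concatenation. For linear maps $\mu:TB\to B$ and $\Phi:TB\to B'$ define
$$b_\mu(t)=\sum_{t=psq}(-1)^{\|q\|}\,p\,[\mu(s)]\,q,\qquad \widehat\Phi(t)=\sum_{t=s_1\cdots s_l}[\Phi(s_1)|\cdots|\Phi(s_l)].$$
Here $s$ and the $s_i$ are segments, while $p$ and $q$ may be empty. The signs are those of [Se1, Sm].

- A *pre-structure* is a linear map $\mu:TB\to B$ with $\mu(t)\in F_{\|t\|+2}B$, $\mu[a|1]=a$ and $\mu[1|a]=(-1)^{|a|}a$, which kills degenerate tensors of arity $\ne2$. If $\mu b_\mu=0$, then $(B,\mu)$ is a *superfiltered $A_\infty$-algebra*.
- A *pre-morphism* is a linear map $\Phi:TB\to B'$ with $\Phi(t)\in F_{\|t\|+1}B'$ and $\Phi[1]=1$, which kills degenerate tensors of arity $\ne1$. It is a *morphism* $(B,\mu)\to(B',\mu')$ if $\Phi b_\mu=\mu'\widehat\Phi$.

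The *leading terms* $\operatorname{gr}\mu(t)$ and $\operatorname{gr}\Phi(t)$ are the components of degree $\|t\|+2$ and $\|t\|+1$ respectively.

On $E$, let $m[a|a']=(-1)^{|a'|}a\wedge a'$, and let $m$ vanish in all other arities. Associativity says that $mb_m=0$. A *pre-deformation* is a pre-structure $\mu$ on $E$ that vanishes in arity one and has $\operatorname{gr}\mu=m$. It is a *deformation* if $\mu b_\mu=0$.

Smith allows any superfiltered module whose associated graded is identified with $E$. Since each $\Lambda^jV$ is free, the filtration splits compatibly with parity, so nothing is lost by working on $E$ itself.

Let $\mathrm{Id}$ be the identity of $E$ in arity one and zero in higher arities. For $1\le d\le\infty$, a morphism $\Phi$ of deformations is a *$d$-equivalence* if $\operatorname{gr}\Phi=\mathrm{Id}$ in all arities $\le d$. It is a *$0$-equivalence* if the arity-one part of $\operatorname{gr}\Phi$ is bijective.

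For $\beta\in B[[x]]$ without constant term, put
$$\langle\beta\rangle=[\beta]+[\beta|\beta]+[\beta|\beta|\beta]+\cdots\in(TB)[[x]].$$
Linear maps act on such series coefficientwise. Let $\mathbf v=\sum x_iv_i$. As $\mathbf v\wedge\mathbf v=0$, every pre-deformation satisfies
$$\mu\langle\mathbf v\rangle=P_\mu\cdot1$$
for some $P_\mu\in\mathfrak m^2$, its *disc potential*.

For $P,P'\in\mathfrak m^2$, write $P\sim_dP'$ if $P=P'\circ f$, where $f=(f_1,\dots,f_n)$ has invertible linear part and $f_i\equiv x_i \bmod \mathfrak m^{d+1}$. For $d=\infty$ this means $P=P'$.

### Results

**Theorem A** (Smith [Sm, Theorem 1]). *Let $0\le d\le\infty$.*

1. *Every $w\in\mathfrak m^2$ is the disc potential of a deformation.*
2. *There is a $d$-equivalence of deformations $\mu\to\mu'$ if and only if $P_\mu\sim_dP_{\mu'}$.*

*Thus $\mu\mapsto P_\mu$ is a bijection from $d$-equivalence classes of deformations to $\mathfrak m^2/\!\sim_d$.*

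A linear map $\beta$ with $\beta(v)^2=Q(v)$ extends to a homomorphism out of the Clifford algebra of $Q$. We prove part 2 by way of the following analogue.

**Theorem B.** *Let $\mu$ be a deformation, let $(B,\mu')$ be any superfiltered $A_\infty$-algebra, and let $\beta\in(F_1B)[[x]]$ have no constant term. There is a morphism $\Phi:(E,\mu)\to(B,\mu')$ with $\Phi\langle\mathbf v\rangle=\beta$ if and only if $\mu'\langle\beta\rangle=P_\mu\cdot1$.*

### Earlier work

The only earlier proof of Theorem A in this generality that I know is Smith's [Sm, §§2–3]. For existence, he applies homotopy transfer to the endomorphism algebra of a matrix factorisation and computes the potential of the result, following Dyckerhoff [D] and Sheridan [Sh]. For uniqueness, he combines the localised mirror functor of Cho–Hong–Lau [CHL], a spectral sequence and an analysis of the transfer formulae.

Smith also sketches an obstruction-theoretic approach to uniqueness [Sm, §4.1]. That sketch uses the Hochschild–Kostant–Rosenberg theorem and treats potentials with no quadratic part. The general case would need a further Hochschild computation for Clifford algebras, which is not carried out there. In characteristic zero, related results were obtained from Kontsevich formality by Seidel [Se2] and Efimov [E].

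### What is new

The proof of Theorem A is new, as are, to my knowledge, Theorem B and the normal form in §5.1. The whole proof is in §§2–4 and relies on no outside result. It uses no matrix factorisations, homotopy transfer, spectral sequences or Hochschild cohomology. Instead we select a triangular subsystem of the $A_\infty$-equations, solve it by substitution, and show that the remaining equations follow.

Two ingredients are classical, and we prove what we need of both. The identities in §2 are standard $A_\infty$ bookkeeping; compare [Se1, FOOO]. The pairing of tensors in §3 is the one behind Priddy's theorem that PBW algebras are Koszul [P]. It is a special case of the Morse matchings on bar complexes of Sköldberg [Sk] and Jöllenbeck–Welker [JW]. Here it is applied directly to the nonlinear equations.

## 2. Three identities

We treat two problems together. Each has an unknown map $\phi$, called a *candidate*, and a *defect* $D$. A *solution* is a candidate with $D=0$.

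**(I)** The candidate $\phi=\mu$ is a pre-deformation, and $D=\mu b_\mu$.

**(II)** A deformation $\mu$ and a superfiltered $A_\infty$-algebra $(B,\mu')$ are given. The candidate $\phi=\Phi$ is a pre-morphism $TE\to B$, and $D=\Phi b_\mu-\mu'\widehat\Phi$.

**Lemma 1.** *The following hold for every candidate.*

(a) *$D$ kills degenerate tensors.*

(b) *If $D$ kills every segment of $t$, then $D(b_\mu t)=0$.*

(c) *In (I), $D\langle\mathbf v\rangle=0$. In (II), $D\langle\mathbf v\rangle=P_\mu\cdot1-\mu'\langle\beta\rangle$, where $\beta=\Phi\langle\mathbf v\rangle$.*

*Proof.* (a) Clearly $D[1]=0$. Let $t=p[1]q$ with $pq$ nonempty. A term of $D(t)$ vanishes unless the displayed $1$ becomes the right or the left input of a binary operation. There is one term of each kind. Their values are
$$(-1)^{\|q\|}\phi(pq)\qquad\text{and}\qquad-(-1)^{\|q\|}\phi(pq),$$
so they cancel. If $p$ and $q$ are nonempty, these terms come from multiplying $1$ with its two neighbours. If $p$ is empty, the first is instead $\mu[1|\mu(q)]$ in (I) and $-\mu'[1|\Phi(q)]$ in (II). If $q$ is empty, the second is instead $-\mu[\mu(p)|1]$ in (I) and $-\mu'[\Phi(p)|1]$ in (II).

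(b) In $b_\mu^2t$, the terms where $\mu$ is applied to two disjoint segments cancel in pairs, because $\mu$ changes the parity of the reduced degree. This leaves
$$b_\mu^2t=\sum_{t=psq}p\,[\mu b_\mu(s)]\,q.\tag{1}$$
In (I) this sum is zero by hypothesis, so $D(b_\mu t)=\mu(b_\mu^2t)=0$.

In (II), equation (1) gives $b_\mu^2=0$. Since $\Phi$ preserves the parity of the reduced degree, the definitions give
$$\widehat\Phi b_\mu t-b_{\mu'}\widehat\Phi t=\sum_{t=psq}(-1)^{\|q\|}\,\widehat\Phi(p)\,[D(s)]\,\widehat\Phi(q)=0,$$
where $\widehat\Phi$ fixes the empty tensor. Hence $D(b_\mu t)=\Phi b_\mu^2t-\mu'b_{\mu'}\widehat\Phi t=0$.

(c) We have $\widehat\Phi\langle\mathbf v\rangle=\langle\beta\rangle$ and
$$b_\mu\langle\mathbf v\rangle=P_\mu\sum_{i,j\ge0}[\mathbf v]^i\,[1]\,[\mathbf v]^j.$$
By unitality, $\mu$ sends the last expression to $P_\mu\cdot(\mathbf v-\mathbf v)=0$, and $\Phi$ sends it to $P_\mu\cdot1$. ∎

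## 3. The induction

A *cell* is a tensor whose entries are monomials $v_{i_1}\wedge\cdots\wedge v_{i_l}$ with $l\ge1$ and $i_1<\dots<i_l$. The cells and the degenerate tensors of monomials form a basis of $TE$. On the latter, the values of a candidate are prescribed by unitality. So a candidate is specified by its values on cells.

The *word* of a cell is the list of all its indices, read from left to right. An *ascent* is a place in the word where a letter is immediately followed by a strictly larger one. A cell is

- **sorted** if its word has no ascent;
- **split** if there is a bar at its first ascent;
- **joined** if its first ascent lies inside an entry.

Erasing the bar at the first ascent is a bijection $c\mapsto\bar c$ from split cells to joined cells. For example, $[v_2|v_1|v_1]$ is sorted, while $c=[v_2|v_1|v_3|v_2]$ is split and $\bar c=[v_2|v_1\wedge v_3|v_2]$.

For each nonconstant monomial $x^\alpha$ there is one sorted cell $c_\alpha$ in which $v_i$ occurs $\alpha_i$ times. All its entries lie in $V$, and every other rearrangement of them is split. Therefore
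$$\text{the coefficient of }x^\alpha\text{ in }\langle\mathbf v\rangle\text{ is }c_\alpha+(\text{a sum of split cells}).\tag{2}$$

Order the cells by the length of the word, and then lexicographically by the word. Among cells with the same word, put split cells before joined cells, and break remaining ties arbitrarily. Each cell has finitely many predecessors.

**Lemma 2.** *Let $c$ be a split cell. Every segment of $c$ precedes $\bar c$. There is a sign $\varepsilon_c=\pm1$ such that, for every pre-deformation $\mu$,*
$$b_\mu c=\varepsilon_c\,\bar c+(\text{a linear combination of cells preceding }\bar c\text{ and degenerate tensors}).$$

*Proof.* Proper segments have shorter words, and $c$ is a split cell with the same word as $\bar c$. This proves the first claim.

Write $b_\mu=b_m+b_{\mu-m}$. The map $\mu-m$ sends a segment $s$ into $F_{\|s\|}E$, and $\|s\|$ is less than the length of the word of $s$. So $b_{\mu-m}c$ is a combination of cells with shorter words and degenerate tensors.

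Each term of $b_mc$ replaces one bar by a wedge, with a sign. There are three cases.

- At the first ascent, we get $\pm\bar c$.
- At any other ascent, we get $\pm$ a split cell with the same word.
- At a bar that is not at an ascent, either the product is zero or its letters must be rearranged into increasing order. Rearranging makes the word lexicographically smaller. ∎

**Proposition 3.** *In either problem, suppose we are given a candidate with $D\langle\mathbf v\rangle=0$. There is exactly one way to change its values on joined cells so that it becomes a solution. This does not change $\phi\langle\mathbf v\rangle$.*

*Proof.* The last claim follows from (2). By Lemma 2, for every split cell $c$,
$$D(c)=\varepsilon_c\,\phi(\bar c)+(\text{an expression in the values of }\phi\text{ on cells preceding }\bar c).\tag{3}$$
This proves uniqueness.

For existence, run through the joined cells in order. At $\bar c$, replace $\phi(\bar c)$ by $\phi(\bar c)-\varepsilon_cD(c)$, where $D$ is the current defect. We check that each step produces a candidate, using $\|\bar c\|=\|c\|+1$.

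- In (II), $D(c)\in F_{\|c\|+2}B=F_{\|\bar c\|+1}B$, as required.
- In (I), $D(c)\in F_{\|c\|+3}E=F_{\|\bar c\|+2}E$. Its component of degree $\|\bar c\|+2$ is $mb_mc=0$, so the leading term remains $m$. If $\bar c$ has arity one, then $c$ has arity two and every term of $D(c)$ involves a unary operation. Then $D(c)=0$, so $\mu$ still vanishes in arity one.

Each value is changed at most once, so the process defines a candidate. Let $D$ now denote its defect. It kills degenerate tensors by Lemma 1(a). It remains to consider the three kinds of cell.

*Split cells.* By (3), the step at $\bar c$ makes $D(c)$ zero, and later steps do not alter it.

*Sorted cells.* Since $\phi\langle\mathbf v\rangle$ is unchanged, Lemma 1(c) shows that $D\langle\mathbf v\rangle$ is still zero. By (2) and the previous case, $D(c_\alpha)=0$.

*Joined cells.* Suppose that $\bar c$ is the first cell not killed by $D$. Then $D$ kills every segment of $c$. Lemmas 1(b) and 2 give $0=D(b_\mu c)=\varepsilon_cD(\bar c)$, a contradiction. ∎

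## 4. Proofs of the theorems

For a series $\gamma=\sum\gamma_\alpha x^\alpha$ without constant term, let $\sigma_\gamma$ send $c_\alpha$ to $\gamma_\alpha$ and all other cells to zero. By (2), $\sigma_\gamma\langle\mathbf v\rangle=\gamma$.

**Proof of Theorem A(1).** Since $w\in\mathfrak m^2$, the values of $m+\sigma_{w\cdot1}$ on cells define a pre-deformation with potential $w$. By Lemma 1(c), Proposition 3 turns it into a deformation with the same potential. ∎

**Proof of Theorem B.** The condition is necessary by Lemma 1(c). If it holds, the same lemma shows that the pre-morphism given on cells by $\sigma_\beta$ has $D\langle\mathbf v\rangle=0$. Proposition 3 turns it into the required morphism, which we call $\Phi_\beta$. ∎

**Proof of Theorem A(2).** Apply Theorem B with $(B,\mu')$ a second deformation. Since $F_1E=V$, the series allowed there are $\beta=\sum f_iv_i$ with $f_i\in\mathfrak m$, and the condition on $\beta$ reads $P_{\mu'}\circ f=P_\mu$.

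Suppose that $\Phi$ is a $d$-equivalence, and define $f$ by $\Phi\langle\mathbf v\rangle=\sum f_iv_i$. Then $P_\mu=P_{\mu'}\circ f$. On tensors with entries in $V$ we have $\Phi=\operatorname{gr}\Phi$, so the degree $r$ part of $f$ is $\operatorname{gr}\Phi([\mathbf v]^r)$. Hence $f$ has invertible linear part and $f_i\equiv x_i\bmod\mathfrak m^{d+1}$.

Conversely, suppose that $f$ realises $P_\mu\sim_dP_{\mu'}$, and put $\beta=\sum f_iv_i$. We show that $\Phi_\beta$ is a $d$-equivalence. Let $\Psi=\operatorname{gr}\Phi_\beta$. The leading term of the morphism equation is
$$\Psi(b_mt)=\sum_{t=s_1s_2}m[\Psi(s_1)|\Psi(s_2)].\tag{4}$$
For $t$ of arity two, this says that $a\mapsto\Psi[a]$ is an algebra endomorphism of $E$. Its restriction to $V$ is the linear part of $f$, so it is bijective. This settles $d=0$.

Let $d\ge1$. Then $\Psi$ and $\mathrm{Id}$ both vanish on split cells. They agree on sorted cells of arity $\le d$, because $f_i\equiv x_i\bmod\mathfrak m^{d+1}$. If they differ on some cell of arity $\le d$, the first such cell is therefore a joined cell $\bar c$. Both maps satisfy (4) for $t=c$. Every cell occurring in that equation has arity $\le d$, and by Lemma 2 all precede $\bar c$, apart from the single term $\varepsilon_c\bar c$ of $b_mc$. So $\Psi(\bar c)=\mathrm{Id}(\bar c)$, a contradiction. ∎

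## 5. Complements

Nothing in this section is needed for the proofs above.

### 5.1. A normal form

Proposition 3 parametrises the deformations themselves. One may choose $(\mu-m)(c)\in F_{\|c\|}E$ freely on the sorted and split cells of arity at least two, and each choice extends to exactly one deformation. By (2) and Theorem A, each $\infty$-equivalence class contains exactly one deformation that agrees with $m$ on all split cells.

### 5.2. The matrix factorisation model

Smith's proof also identifies a deformation $\mu$ of potential $w$ with the endomorphism algebra of a matrix factorisation, up to quasi-isomorphism. This follows quickly from Theorem B.

Let $S=k[[y_1,\dots,y_n]]$ and $B=\operatorname{End}_S(S\otimes E)$. Let $\iota_i$ be contraction with the $i$th dual basis vector. Write $w(y)-w(x)=\sum(y_i-x_i)\,w_i(y,x)$, and set
$$Q_x=-\sum_i\big((y_i-x_i)\,v_i\wedge{}+w_i(y,x)\,\iota_i\big),\qquad\text{so that}\qquad Q_x^2=w(y)-w(x).$$
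Then $Q_0$ is a Koszul matrix factorisation of $w$. Its endomorphism dg-algebra is $B$, with $\mu'[a]=(-1)^{|a|}Q_0a-aQ_0$ and $\mu'[a|a']=(-1)^{|a'|}aa'$. For $\beta=Q_x-Q_0$ we get
$$\mu'\langle\beta\rangle=-Q_0\beta-\beta Q_0-\beta^2=Q_0^2-Q_x^2=w(x).$$
So Theorem B gives a morphism $\Phi=\Phi_\beta:(E,\mu)\to(B,\mu')$.

To see that it is a quasi-isomorphism, note first that $\operatorname{gr}\Phi[v_i]=v_i\wedge(-)$. The morphism equations on the split cells $[v_i|e]$, where $\Phi$ vanishes, then give $\operatorname{gr}\Phi[e]=e\wedge(-)$ for all monomials $e$, by induction on degree.

The leading term of $Q_0$ makes $S\otimes E$ the Koszul resolution of $\Lambda^nV\cong k$. So $B$, with the leading term of its differential, has cohomology $\operatorname{Hom}_k(E,\Lambda^nV)$. The map $e\mapsto e\wedge(-)$ identifies $E$ with this cohomology. The cone of the arity-one part of $\Phi$ is therefore a bounded graded module whose differential has exact leading term. Any cocycle in it can be reduced to zero by repeatedly subtracting a coboundary to remove its top component. Hence the cone is acyclic.

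### 5.3. The case of finite $d$

At the end of §3.3 of the arXiv version of [Sm], finite $d$ is reduced to $d=\infty$ by transporting $\mu$ along a formal diffeomorphism $\Delta$. The higher components of $\Delta$ are those of $f$, extended by zero.

That step needs an additional argument, since the transported structure need not have leading term $m$. For example, take $\mu=m$ and $f=(x_1+x_1^2,x_2)$. Then $\Delta[v_1|v_1]=v_1$, and the transported structure sends $[v_2|v_1|v_1]$ to $v_2\wedge v_1$, which is a nonzero leading term in arity three. In our proof, Proposition 3 supplies the necessary correction on joined cells.
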